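\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Trees and co-trees in planar 3-connected graphs:\\ a short direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biedl proved that in a planar 3-connected graph one can find, in linear time,
a spanning tree such that neither the tree nor its co-tree has a vertex of
degree more than 5. We give a short proof of this theorem. The tree is
obtained by making one local decision in each step of an arbitrary canonical
ordering, and both degree bounds follow from the count $2+1+2$. Breaking two
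kinds of ties suitably lowers the bound to 4. This recovers the best known
bound, which Ortlieb and Schmidt obtained from minimal Schnyder woods.
\end{abstract}

\section{Introduction}

A theorem of Barnette \cite{Bar66} from 1966 states that planar 3-connected
graphs have spanning trees of maximum degree at most 3. If $T$ is a spanning
tree of a plane graph $G$, then the duals of the edges outside $T$ form a
spanning tree of the dual graph $G^*$, the {\em co-tree} of $T$. Gr\"unbaum
asked for Barnette's bound in both trees at once.

\begin{conjecture}[\cite{Gru70}]
In every planar 3-connected graph, some spanning tree and its co-tree both
have maximum degree at most 3.
\end{conjecture}

As far as we know, this is unresolved. Biedl \cite{Bie14} proved the statement
with 5 in place of 3, and gave a linear-time algorithm. Her proof labels the
edges by means of a canonical ordering, constructs a canonical ordering of
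$G^*$, and defines a subgraph of maximum degree 5 in each of $G$ and $G^*$. A
case analysis shows that each cycle of one subgraph has an edge whose dual
lies in the other, and a minimum spanning tree computation then gives $T$.
Ortlieb and Schmidt \cite{OS-easy} gave an easier proof along the same plan,
using Schnyder woods, their duals, and compatible ordered path partitions. In
a second paper \cite{OS-four} they reached the bound 4, even for internally
3-connected graphs, by working with the minimal element in the lattice of
Schnyder woods. For 4-connected graphs, Ortlieb \cite{Ort24} obtained 3 for the
tree and 4 for the co-tree.

This paper proves Biedl's theorem, including the run-time, by writing the tree
down directly. Like Biedl, we start from Kant's canonical ordering
\cite{Kant96}, which builds the graph by adding one vertex or one path at a
time. We keep one edge of each added vertex and all but one edge of each added
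path, so the result is automatically a spanning tree. No dual ordering, edge
labelling, analysis of cycles or minimum spanning tree is needed.

Some ingredients have predecessors. The edges $\inn(f)$ below are a variant of
the parent-edges that yield Barnette's theorem; that idea is due to Chrobak
and Kant \cite{CK93} and was worked out in \cite{Bie14}. The edges $\out(z)$
are their dual counterparts, and our first tie-breaking rule corresponds to
the way chains are directed in \cite{Bie14}. Lemma~\ref{lem:nopeak} expresses
a familiar property of the faces in canonical orderings and Schnyder woods
(compare \cite{DTV99,Fel01}). What is new here is the use of the count in
Lemma~\ref{lem:free} and the rule in Definition~\ref{def:tree}.

Section~\ref{se:background} recalls the canonical ordering.
Section~\ref{se:special} singles out a few edges at each vertex and each face.
Section~\ref{se:main} builds the tree and proves the bound 5, and then shows
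how to get 4.

\section{Background}
\label{se:background}

Throughout, $G$ is a simple planar 3-connected graph with a fixed embedding
and outer-face. The degree of a face $f$ in the co-tree of $T$ is the number
of edges on $f$ that are not in $T$, so we can work in $G$ alone. The vertices
of a path other than its two ends are its {\em inner} vertices.

We rely on the existence of a {\em canonical ordering}, introduced for
triangulations in \cite{FPP90} and for 3-connected graphs by Kant.

\begin{theorem}[\cite{Kant96}; see also \cite{BBC11}]
\label{thm:Kant}
One can find in linear time a partition $V_1,\dots,V_K$ of the vertices of $G$
with the following properties, where $G_k=G[V_1\cup\dots\cup V_k]$.
\begin{itemize}
\item $V_1=\{v_1,v_2\}$ and $V_K=\{v_n\}$, where $(v_1,v_2)$ and $(v_1,v_n)$
are edges on the outer-face.
\item For $k\geq 2$, the outer-face of $G_k$ is bounded by a cycle that
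contains $(v_1,v_2)$ and all of $V_k$.
\item For $k\geq 2$, the graph $G_k$ arises by adding one of the following in
the outer-face of $G_{k-1}$:
\begin{enumerate}
\item a {\em fan}: one new vertex, joined to at least two vertices of
$G_{k-1}$;
\item a {\em chain}: a path between two distinct vertices of $G_{k-1}$ whose
inner vertices, at least two in number, are new.
\end{enumerate}
\item For $2\leq k<K$, each vertex of $V_k$ has a neighbour outside $G_k$.
\end{itemize}
\end{theorem}

Fix such an ordering. {\em Step $k$} is the passage from $G_{k-1}$ to $G_k$;
step 1 creates the edge $(v_1,v_2)$. Put $\rk(v)=k$ for $v\in V_k$. If the ends
of an edge have different ranks, the end of smaller rank is its {\em foot}.

\subsection{Roofs and bases}

The {\em contour} $C_k$ is the path from $v_1$ to $v_2$ obtained by deleting
$(v_1,v_2)$ from the outer cycle of $G_k$; the contour $C_1$ is the edge
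$(v_1,v_2)$ itself. For $k\geq 2$, the new edges that lie on $C_k$ form a path
through $V_k$, the {\em roof} of step $k$. Its first and last edges are the
{\em legs}. The roof of a chain is the whole chain, and the roof of a fan
consists of its two legs. The {\em roof-edges of a vertex} $z\in V_k$ are the
two edges of this roof at $z$.

Step $k$ {\em completes} some interior faces of $G$: one for a chain, and
$d-1$ for a fan with $d$ edges. Each of them is bounded by new edges and a
subpath of $C_{k-1}$ between two consecutive points of attachment. We call this
subpath the {\em base} of the face. Thus $C_k$ arises from $C_{k-1}$ by
replacing these bases with the roof; see Figure~\ref{fig:steps}. The base of
the outer-face is defined to be the path $C_K-v_1$, which runs from $v_n$ to
$v_2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,
  v/.style={circle,fill,inner sep=1.5pt}]
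\begin{scope}
\draw[dashed] (-0.8,0.2)--(0,0.8) (3,0.5)--(3.8,0.2);
\draw[line width=1.8pt] (0,0.8)--(1,0.2)--(2,0)--(3,0.5);
\draw (0,0.8)--(0.5,1.9)--(1.5,2)--(2.5,1.9)--(3,0.5);
\foreach \x/\y in {0/0.8,1/0.2,2/0,3/0.5,0.5/1.9,1.5/2,2.5/1.9}
  \node[v] at (\x,\y) {};
\node at (-0.05,1.45) {$a_k$};
\node at (3.05,1.3) {$b_k$};
\node at (2.65,2.2) {$z_k$};
\node at (1.5,1.05) {$f_k$};
\end{scope}
\begin{scope}[xshift=5.8cm]
\draw[dashed] (-0.8,0.2)--(0,0.6) (3,0.6)--(3.8,0.2);
\draw[line width=1.8pt]
  (0,0.6)--(0.6,0.2)--(1.2,0.5)--(1.9,0.4)--(2.5,0.1)--(3,0.6);
\foreach \x/\y in {0/0.6,1.2/0.5,1.9/0.4,3/0.6}
  \draw (1.5,2)--(\x,\y);
\foreach \x/\y in {0/0.6,0.6/0.2,1.2/0.5,1.9/0.4,2.5/0.1,3/0.6,1.5/2}
  \node[v] at (\x,\y) {};
\node at (0.5,1.5) {$a_k$};
\node at (2.5,1.5) {$b_k$};
\node at (1.5,2.28) {$z_k$};
\node at (2.3,0.75) {$f_k$};
\end{scope}
\end{tikzpicture}
\caption{A chain and a fan, with the bases in bold. The labels are defined in
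Section~\ref{se:tree}; either leg may be $a_k$.}
\label{fig:steps}
\end{figure}

\begin{observation}
\label{obs:bases}
(1) No edge lies on two bases, and no vertex is an inner vertex of two bases.
None of $v_1,v_2,v_n$ is an inner vertex of a base.

(2) The edges that lie on bases are exactly $(v_1,v_2)$ and the edges of all
roofs, except for $(v_1,v_n)$.

(3) If $(v,w)$ lies on a base and $\rk(w)\leq\rk(v)$, then it is $(v_1,v_2)$ or
one of the two roof-edges of $v$.
\end{observation}
\begin{proof}
When a face is completed, the edges and inner vertices of its base leave the
contour for good. Nothing leaves the contour in any other way, and edges other
than $(v_1,v_2)$ enter it only as part of a roof. Together with the definition
of the outer base, this gives (1) and (2). The edge in (3) is added in step
$\rk(v)$, so (3) follows from (2).
\end{proof}

\section{Special edges via the canonical ordering}
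\label{se:special}

We first give each vertex an edge that can safely be left out of the tree.

\begin{lemma}
\label{lem:out}
Every vertex $z\notin V_1$ has a roof-edge $\out(z)$ such that
$\out(v_n)=(v_1,v_n)$ and, for $z\neq v_n$, the edge $\out(z)$ lies on a base
that has $z$ as an end. Consequently, each base contains at most two edges of
the form $\out(z)$.
\end{lemma}
\begin{proof}
The edge $(v_1,v_n)$ is a leg of step $K$. For $z\neq v_n$, let $k>\rk(z)$ be
the first later step that attaches an edge to $z$. This step completes a face
whose base has $z$ as an end. Let $\out(z)$ be the edge of that base at $z$.
In $G_{k-1}$ the vertex $z$ has no neighbour of larger rank, so $\out(z)$ is a
roof-edge of $z$ by Observation~\ref{obs:bases}(3). The last statement holds
because a base has two ends and no edge lies on two bases.
\end{proof}

\begin{lemma}
\label{lem:nopeak}
Every inner vertex $z$ of a base $B$ has a neighbour on $B$ of larger rank.
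\end{lemma}
\begin{proof}
Otherwise both roof-edges of $z$ lie on $B$, by
Observation~\ref{obs:bases}(3). One of them is $\out(z)$, whose only base has
$z$ as an end, a contradiction.
\end{proof}

Let each inner vertex of a base {\em claim} one edge of that base that leads to
a neighbour of larger rank. An edge of a base that is not claimed is
{\em free}.

\begin{lemma}
\label{lem:free}
Every vertex claims at most one edge, and every base has exactly one free
edge.
\end{lemma}
\begin{proof}
A vertex is an inner vertex of at most one base. An edge can be claimed only by
its foot, so the $s-1$ inner vertices of a base with $s$ edges claim $s-1$
different edges.
\end{proof}

Finally we give each interior face $f$ an edge that can safely be put into the
tree. Choose a vertex $u$ of maximum rank on the base of $f$. By
Lemma~\ref{lem:nopeak}, $u$ is an end of the base. Let $\inn(f)$ be the edge of
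$f$ at $u$ that is not on the base. It is added in the step that completes
$f$, and its foot is $u$.

\begin{lemma}
\label{lem:in}
Every vertex $u$ is the foot of $\inn(f)$ for at most two faces $f$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:bases}(3), the base of such a face contains one of the
two roof-edges of $u$ (or contains $(v_1,v_2)$, if $u\in V_1$). Each of these
edges lies on at most one base.
\end{proof}

\section{Bounding the tree and the co-tree}
\label{se:main}

\subsection{The tree $T$}
\label{se:tree}

Consider a step $k\geq 2$. If it adds a chain and completes the face $f$, put
$a_k=\inn(f)$. If it adds a fan with new vertex $z$, put $a_k=\out(z)$. In both
cases $a_k$ is a leg. Let $b_k$ be the other leg, let $z_k$ be the new vertex on
$b_k$, and let $f_k$ be the face at $b_k$ that is completed in step $k$. Since
$(v_1,v_n)=a_K$, every $b_k$ lies on a base, and so it is either claimed or
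free.

\begin{definition}
\label{def:tree}
Let $T$ consist of $(v_1,v_2)$ and the following edges from each step
$k\geq 2$.
\begin{itemize}
\item From a chain, take all edges but one. Omit $b_k$ if it is free, and omit
$\out(z_k)$ otherwise.
\item From a fan, take just one edge. Take $b_k$ if it is claimed, and take
$\inn(f_k)$ otherwise.
\end{itemize}
\end{definition}

Each step connects its new vertices to the previous ones without closing a
cycle, so $T$ is a spanning tree.

\begin{lemma}
\label{lem:rule}
(1) An edge of $T$ whose ends have different ranks is claimed or has the form
$\inn(f)$.

(2) An edge of a base that is not in $T$ is free or has the form $\out(z)$.
\end{lemma}
\begin{proof}
Let the edge be added in step $k$; in both parts $k\geq 2$.

(1) For a fan this holds by definition. For a chain the edge is a leg. So it is
$a_k=\inn(f_k)$, or it is $b_k$, which is taken only if it is claimed.

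(2) For a chain this holds by definition. For a fan the edge is a leg, by
Observation~\ref{obs:bases}(2). So it is $a_k=\out(z_k)$, or it is $b_k$, which
is omitted only if it is free.
\end{proof}

\subsection{Counting the degrees}

\begin{theorem}[Biedl \cite{Bie14}]
\label{thm:five}
Given a planar 3-connected graph, one can find in linear time a spanning tree
$T$ such that $T$ and its co-tree each have maximum degree at most 5.
\end{theorem}
\begin{proof}
Let $T$ be as in Definition~\ref{def:tree}. A vertex $v$ receives at most two
edges of $T$ in its own step. All its other edges in $T$ have foot $v$. By
Lemma~\ref{lem:rule}(1), these include only the edge claimed by $v$ (at most
one, by Lemma~\ref{lem:free}) and edges $\inn(f)$ (at most two, by
Lemma~\ref{lem:in}). Hence $v$ has degree at most $2+1+2$.

A face $f$ has at most two non-tree edges outside its base: a chain omits only
one edge, while the outer-face and the faces completed by fans have only two
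edges outside their bases. By Lemma~\ref{lem:rule}(2), the non-tree edges on
the base include only the free edge (one, by Lemma~\ref{lem:free}) and edges
$\out(z)$ (at most two, by Lemma~\ref{lem:out}). Hence $f$ has degree at most
$2+1+2$ in the co-tree.

An embedding \cite{HT74} and a canonical ordering can be computed in linear
time. The base of an interior face is what remains of its boundary after
deleting the vertices of maximum rank. So a walk around each face finds the
bases, the claimed edges and the edges $\inn(f)$, and a scan of the edges at
each vertex $z$ finds $\out(z)$. Each decision in Definition~\ref{def:tree} then
takes constant time.
\end{proof}

\subsection{From 5 to 4}

The proof of Theorem~\ref{thm:five} is complete, but it left some choices in
$\inn(f)$ and $\out(z)$ open. We now make them towards the legs $b_k$.
\begin{itemize}
\item[(R1)] If the base of an interior face $f$ is a single edge whose ends are
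both new vertices of the chain of step $k$, choose as the foot of $\inn(f)$ the
end that is nearer to $b_k$ along the chain.
\item[(R2)] If the first later step that attaches an edge to $z$ is a fan-step
$k$ that completes two faces at $z$, take $\out(z)$ from the base of the face
that is nearer to $b_k$ in the left-to-right order of the fan.
\end{itemize}
These rules are not circular. For a chain, $b_k$ is determined by $\inn(f_k)$,
and (R1) refers only to earlier chains. For a fan, $b_k$ is determined by
$\out(z_k)$, and (R2) refers only to later fans. So one pass through the steps
in increasing order fixes all edges $\inn(f)$, and one pass in decreasing order
fixes all edges $\out(z)$, in linear time.

\begin{theorem}
\label{thm:four}
With (R1) and (R2), the tree $T$ and its co-tree each have maximum degree at
most 4.
\end{theorem}
\begin{proof}
We show that in each count $2+1+2$, one of the two terms 2 drops to 1.

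Suppose that a vertex $v$ receives two edges of $T$ in its own step $k$. Then
this step adds a chain, and $v\neq z_k$ because the omitted edge is incident to
$z_k$. Let $w\in V_k$ be the next vertex of the chain towards $b_k$. Suppose
that $(v,w)$ lies on the base of $f$ and that $\inn(f)$ has foot $v$. Then $v$,
and hence also $w$, has maximum rank on this base. By Lemma~\ref{lem:nopeak}
both are ends of the base, so (R1) would have chosen $w$. Thus only one
roof-edge of $v$ can contribute in the proof of Lemma~\ref{lem:in}, and $v$ is
the foot of at most one edge $\inn(f)$.

Suppose that a face $f$ has two non-tree edges outside its base. It is not the
outer-face, since $(v_1,v_2)\in T$. So $f$ is completed by the fan of some step
$k$, and $f\neq f_k$ because the edge taken from the fan lies on $f_k$. Let $f'$
be the next face of the fan towards $b_k$, and let $z$ be the common end of the
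bases of $f$ and $f'$. If $\out(z)$ lay on the base of $f$, then $k$ would be
the first later step that attaches an edge to $z$, so (R2) would have chosen
$f'$. Thus only one end of the base of $f$ can contribute in
Lemma~\ref{lem:out}.
\end{proof}

\section{Conclusion}

Biedl's theorem follows from any canonical ordering by one local rule, and two
tie-breaks give the bound 4 of Ortlieb and Schmidt for 3-connected graphs. The
argument does not settle Gr\"unbaum's conjecture, but it shows where the excess
lies. In the proof of Theorem~\ref{thm:four}, a vertex can reach degree 4 only
if the edge it claims is in $T$, and a face can reach degree 4 only if its free
edge is not in $T$. It would be interesting to know whether the ordering and
the claims can be chosen so that these edges never cause a fourth incidence.

\end{document}
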